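# Growth of the maximum load under deletions for greedy balanced allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In greedy balanced allocation, each incoming ball samples $D$ of $N$ bins and joins the least loaded one. Without deletions, $m$ balls produce a maximum load of $m/N+\log_D\log N+O(1)$. When an oblivious adversary may also delete balls, keeping at most $m$ in the system, the best upper bound has been $O(m/N)+\log_D\log N$, due to Cole et al. and Vöcking. It has been open whether the coefficient of $m/N$ can be reduced to $1+o(1)$.

We show that it can. With $h=m/N$, the maximum load at any given time is at most $h+O(h/\log h)+\log_D\log N$ with high probability. The proof has a parallel in the self-consistent bounds on arrival rates that Bramson, Lu and Prabhakar used for join the shortest queue networks.

We also determine the worst excess over $h$ when $D=2$, $m\ge N^{7+\delta}$ and the number of operations is polynomial in $m$. Its order is $\sqrt{mN\log m}$, up to a factor $(\log N)^{1/4}$. In particular, two choices can be worse than one by a factor of almost $N$.

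## 1. Introduction

We study the *greedy* rule for placing balls into $N$ bins when balls can also leave. Each incoming ball samples $D\ge2$ bins, independently and uniformly. It joins the least loaded of them, with ties broken uniformly, and is never moved. The system starts empty, and at each time $t=1,2,\ldots$ either a new ball is inserted or a specified ball is deleted. The list of operations, which we call the *schedule*, is fixed in advance. It has *capacity* $m$ if there are never more than $m$ balls present. This is the insertion/deletion model with an oblivious adversary [2].

We set $h=m/N$, write $X_t(i)$ for the load of bin $i$ at time $t$, and call
$$G_t=\max_i X_t(i)-h$$
the *overload*.

Without deletions, the overload after $m$ insertions is $\log_D\log N+O(1)$ with high probability. This is due to Azar et al. [1] for $m=N$ and to Berenbrink et al. [6] for general $m$. With deletions, the work of Cole et al. [9] and Vöcking [12] gives
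$$G_t\le O(h)+\log_D\log N. \tag{1.1}$$
For large $h$, (1.1) allows the fullest bin to exceed $m/N$ by a constant factor. Whether this can happen was asked, in the setting of hashing, by Bender et al. [3].

Bansal–Kuszmaul [2] showed that the bound for insertions alone does fail under deletions. For $D=2$ and $N=4$, some schedule gives an overload of order $\sqrt m$ with constant probability. For general $N$, their lower bound is $m^{1/4}/\mathrm{poly}(N)$.

The improvements on (1.1) that we know of change either the rule or the model. A different two-choice rule has overload $O(\log m)$ [2], and a three-choice rule has overload $O(\sqrt{h\log h}+\log\log N)$ [4]. Constant overload is possible if balls may be moved [5]. For the greedy rule with random deletions, see [1] and [7].

Our approach has a parallel in the queueing version of the problem. Bramson et al. [8] studied join the shortest queue networks in which service times have a power law, so that a job may hold its queue for a very long time. In their analysis, the rate at which a long queue is fed is determined by the fraction of queues that are at least as long. A bound on the tail thus bounds the input during a holding time, which in turn bounds the tail, and one obtains a closed recursion.

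In our model, the highest fraction $s$ of the bins receives the fraction $s^D$ of the arrivals. Applied to level sets, this recursion is the layered induction of [1] and [9], which needs order $h$ levels to get started. We apply a similar feedback to a *fixed* set of bins, chosen to be extremal over time, and follow it backward. The amount by which its input rate exceeds $s^D$ then satisfies a closed linear recursion, however long the balls are held.

Our main results are Theorems 1.1, 1.2 and 1.3. The first holds for all loads and for schedules of any length.

**Theorem 1.1.** *Let $D\ge2$, $N\ge3$ and $m\ge2N$. For every schedule of capacity $m$, every time $t$ and every integer $R\ge1$,*
$$P\Big(G_t\ge C_1\frac{h}{\log h}+\log_D\log N+R\Big)\le N^{-R/4}+\exp\{-m^{1/5}\}, \tag{1.2}$$
*where $C_1$ depends only on $D$.*

Consequently, the maximum load is at most $(1+o(1))m/N$ with high probability whenever $h/\log\log N\to\infty$. The next bound is stronger when $m$ is much larger than $N^3$ and the schedule has polynomial length.

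**Theorem 1.2.** *In the setting of Theorem 1.1, for every integer $T\ge m$,*
$$P\Big(\max_{t\le T}G_t> C_2\big(\sqrt{mN\log T}+N\log T\big)\Big)\le 1/T, \tag{1.3}$$
*where $C_2$ depends only on $D$.*

For still larger $m$, this is nearly sharp.

**Theorem 1.3.** *Let $D=2$, $\delta\in(0,1/7)$ and $\varepsilon>0$. There is a $c>0$ such that, for all large $m$ and all $4\le N\le m^{1/7-\delta}$, some schedule of capacity $m$ and length $T\le m^3$ satisfies*
$$P\Big(G_T\ge \frac{c\sqrt{mN\log m}}{(\log N)^{1/4}}\Big)\ge1-\varepsilon. \tag{1.4}$$

For fixed $N\ge4$, the worst overload over schedules of polynomial length therefore has exact order $\sqrt{m\log m}$. Placing each ball in a single random bin gives overload $O(\sqrt{h\log N})$ in the range of Theorem 1.3, so the greedy rule can be worse by a factor of order $N/(\log N)^{1/4}$ or more. Taking $N$ close to $m^{1/7}$ shows that $h/\log h$ in (1.2) cannot be replaced by $h^\gamma$ for any $\gamma<2/3$.

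Two questions are not settled here. We do not locate the worst overload, as a function of $h$ alone, between $h^{2/3-o(1)}$ and $h/\log h$. We also do not treat reinsertions, which arise in hashing and in which a deleted ball returns with its old choices. The bound (1.1) allows them, whereas our upper bounds use fresh choices.

The article has four further sections. Section 2 decomposes the load of a set of bins and proves a deterministic lemma. Sections 3, 4 and 5 contain the proofs of Theorems 1.1, 1.2 and 1.3, in that order.

### Notation

We write $[N]=\{1,\ldots,N\}$. For $S,S'\subseteq[N]$, we set $s=|S|/N$, $s'=|S'|/N$ and $x(S)=\sum_{i\in S}x(i)$. The letter $C$ denotes a positive constant that depends at most on $D$ and may change between occurrences. Logarithms without a base are natural.

## 2. Placement probabilities, the barrier and inversions

We name each ball by the time $b$ of its insertion. Let $B_t$ be the set of balls present at time $t$. This set is not random, and $|B_t|\le m$. Let $p_b(S)$ be the conditional probability, given the history up to time $b-1$, that ball $b$ is placed in $S$. A ball whose choices all lie in $S$ is placed there, so the *surplus*
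$$a_b(S)=p_b(S)-s^D$$
lies in $[0,1]$. Because $B_t$ is not random,
$$M_t(S)=X_t(S)-\sum_{b\in B_t}p_b(S)$$
is a sum of at most $m$ martingale differences.

For a parameter $\sigma>0$, set
$$\Phi_t(S)=\sum_{b\in B_t}a_b(S)-m\big[s-s^D+\sigma s(1-s)\big],$$
and define the *barrier*
$$\Gamma_t(s)=m\big[s+\sigma s(1-s)\big]-(m-|B_t|)s^D .$$
These definitions give
$$X_t(S)=\Gamma_t(s)+\Phi_t(S)+M_t(S), \tag{2.1}$$
where
$$\Gamma_t''\le-2\sigma m,\qquad \Gamma_t(s)\le(1+\sigma)h|S|. \tag{2.2}$$

An *inversion* of $S$ in a load vector $x$ is a pair $(i,j)$ with $i\in S$, $j\notin S$ and $x(i)\le x(j)$. Let $\mathrm{inv}(x,S)$ be the number of inversions divided by $N^2$. If a ball is placed in $S$ although one of its choices is outside $S$, then two of its choices form an inversion. Hence
$$a_b(S)\le D^2\,\mathrm{inv}(X_{b-1},S). \tag{2.3}$$

The following lemma says that a set which nearly maximizes its load relative to a strictly concave barrier has few inversions. We will need the bound to be linear in $\gamma$.

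**Lemma 2.1.** *Suppose that $\Gamma''\le-2\kappa<0$ on $[0,1]$, and that $x$, $S$ and $\gamma\ge0$ satisfy*
$$x(S')-\Gamma(s')\le x(S)-\Gamma(s)+\gamma\qquad\text{for all }S'\subseteq[N].$$
*Then $\mathrm{inv}(x,S)\le4\gamma/\kappa$.*

*Proof.* Set $\theta=\Gamma'(s)/N$. One has $\Gamma(s')\le\Gamma(s)+\Gamma'(s)(s'-s)-\kappa(s'-s)^2$. Taking $S'=S\setminus I$ and $S'=S\cup J$ gives, for all $I\subseteq S$ and $J\subseteq S^c$,
$$\sum_{i\in I}(\theta-x(i))+\kappa\frac{|I|^2}{N^2}\le\gamma,\qquad
\sum_{j\in J}(x(j)-\theta)+\kappa\frac{|J|^2}{N^2}\le\gamma. \tag{2.4}$$

For $u\ge0$, let $\beta N$ be the number of $j\notin S$ with $x(j)\ge\theta-u$. The second inequality gives $\kappa\beta^2\le uN\beta+\gamma$, and so $\beta\le uN/\kappa+\sqrt{\gamma/\kappa}$.

Now let $I=\{i\in S:x(i)\le\theta\}$. The inversions with $i\in I$ contribute at most
$$\frac1N\sum_{i\in I}\Big(\frac{(\theta-x(i))N}{\kappa}+\sqrt{\frac\gamma\kappa}\Big)\le\frac{2\gamma}{\kappa}$$
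to $\mathrm{inv}(x,S)$, by the first inequality in (2.4). Every other inversion has $x(j)\ge\theta$. Exchanging the roles of the two inequalities shows that these also contribute at most $2\gamma/\kappa$. ∎

We will use two standard estimates. The first is Freedman's inequality [10]. If $M$ is a sum of martingale differences that are bounded by $K$ in absolute value, and whose conditional variances sum to at most $v$, then
$$P(|M|\ge y)\le2\exp\{-y^2/(2v+2Ky/3)\}. \tag{2.5}$$
The second is the Berry–Esseen theorem. For $l$ i.i.d. centered variables that are bounded by $K$ and have variance $v$, the distribution function of the standardized sum is within $K/\sqrt{lv}$ of the standard normal one.

## 3. The case where $m/N$ is arbitrary

Theorem 1.1 follows from two propositions. The first shows that few balls lie much above height $h$, and contains the main idea. The second is the recursion for the tail. We state both, deduce the theorem, and then prove them.

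Throughout the section,
$$\sigma=64D^2/\log h,\qquad E_t(\ell)=\sum_i(X_t(i)-\ell)^+ .$$

**Proposition 3.1.** *For $h$ large enough, depending only on $D$, and for every time $T$,*
$$P\big(E_T((1+\sigma)h)>3mh^{-1/8}\big)\le\exp\{-N\sqrt h\}.$$

Let $P_t(\ell)$ be the fraction of bins with load at least $\ell$ at time $t$, and set $q(\ell,p)=\sup_tP(P_t(\ell)>p)$.

**Proposition 3.2.** *For every integer $\ell\ge0$, $p\in(0,1]$, $y>0$ and time $t$,*
$$P(E_t(\ell)\ge y)\le m\,q(\ell,p)+P\big(\mathrm{Bin}(m,p^D)\ge y\big).$$

*Proof of Theorem 1.1.* A schedule of capacity $m$ also has any larger capacity. After increasing $C_1$, we may therefore assume that $h$ is large.

Say that $(\ell,p)$ *has order* $j$ if $q(\ell,p)\le(m+1)^j2^{-m^{1/4}}$. For an integer $L\ge1$, one has $E_t(\ell)\ge LN\,P_t(\ell+L)$. Also, $P(\mathrm{Bin}(m,p^D)\ge y)\le2^{-y}$ when $y\ge6mp^D$. By Proposition 3.2, if $(\ell,p)$ has order $j$, then $(\ell+L,p')$ has order $j+1$ whenever
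$$p'\ge\max\Big\{\frac{6h\,p^D}{L},\ \frac{m^{1/4}}{LN}\Big\}. \tag{3.1}$$

Let $\ell_0=\lceil(1+2\sigma)h\rceil$. Since $3h^{-1/8}/\sigma\le h^{-1/9}$, Proposition 3.1 shows that $(\ell_0,h^{-1/9})$ has order $0$.

We first take nine steps with $L=\lceil h/\log h\rceil$. For $p\le h^{-1/9}$, (3.1) holds with $p'=\max\{p^{3/2},m^{-3/4}\log h\}$, which is again at most $h^{-1/9}$. Set $\ell_1=\ell_0+9L$. Since $(3/2)^9>36$, the pair
$$\big(\ell_1,\ \max\{h^{-4},m^{-3/4}\log h\}\big) \tag{3.2}$$
has order $9$. If $N\le h^2$, its second entry is less than $1/N$. Then no bin reaches $\ell_1$, except with probability $(m+1)^92^{-m^{1/4}}$, and (1.2) follows.

Suppose that $N>h^2$, so that $m\le N^{3/2}$ and $6h\le N^{5/8}$. Set
$$p_k=\max\{e^{-D^k}/(6h),\ N^{-5/8}\}.$$
Then $p_0$ is at least the second entry in (3.2), and (3.1) holds with $L=1$, $p=p_k$ and $p'=p_{k+1}$. For $k=\lceil\log_D\log N\rceil$, the pair $(\ell_1+k,N^{-5/8})$ therefore has order $k+9$. One more application of Proposition 3.2 gives
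$$P\big(\max_iX_t(i)\ge\ell_1+k+R\big)\le(m+1)^{k+10}2^{-m^{1/4}}+(mN^{-5/4})^R .$$
The right side is at most $\exp\{-m^{1/5}\}+N^{-R/4}$, which proves (1.2). ∎

### Demonstration of Proposition 3.1

We look at a time and a set $S$ that maximize $\Phi$. When a ball now present was inserted, all older balls now present were already there. So $S$ fell short of the maximum by no more than the surplus of that ball and the younger ones. Lemma 2.1 turns this into a bound on the surplus of the ball itself.

To allow schedules of unbounded length, we maximize only over times reached by tracing balls back from $T$, as in a witness tree argument [9, 12], and charge a small penalty for each step back.

*Proof of Proposition 3.1.* Set $\eta=h^{-1/4}$, $\mathcal T_0=\{T\}$ and
$$\mathcal T_{j+1}=\mathcal T_j\cup\{b-1:\ b\in B_t,\ t\in\mathcal T_j\}.$$
These sets are not random, and $|\mathcal T_j|\le(m+1)^j$. By (2.5) with $v=m/4$,
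$$P(|M_t(S)|>\eta m)\le2\exp\{-\tfrac32N\sqrt h\}$$
for large $h$. Since $\log(m+1)\le N\log(h+1)$, a union bound shows that
$$|M_t(S)|\le\eta m\quad\text{for all }S\subseteq[N],\ t\in\mathcal T_j,\ j\le1/\eta+1, \tag{3.3}$$
except with probability $\exp\{-N\sqrt h\}$. We assume (3.3) from now on.

Choose $j\ge0$, $t\in\mathcal T_j$ and $S$ to maximize $\Phi_t(S)-j\eta m$. Since $\Phi_T(\varnothing)=0$ and $\Phi\le m$, a maximizer exists and has $j\le1/\eta$. For $b\in B_t$, set
$$Y_b=\sum_{b'\in B_t,\ b'\ge b}a_{b'}(S).$$
Since $b-1\in\mathcal T_{j+1}$, maximality gives
$$\Phi_{b-1}(S')\le\Phi_t(S)+\eta m\qquad\text{for all }S'. \tag{3.4}$$
Every ball of $B_t$ older than $b$ belongs to $B_{b-1}$, and surpluses are nonnegative. Hence
$$\Phi_{b-1}(S)\ge\Phi_t(S)-Y_b. \tag{3.5}$$

By (2.1), (2.2) and (3.3)–(3.5), Lemma 2.1 applies to $X_{b-1}$ and $\Gamma_{b-1}$, with $\kappa=\sigma m$ and $\gamma=Y_b+3\eta m$. Together with (2.3), this yields the recursion
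$$a_b(S)\le\frac Km\,(Y_b+3\eta m),\qquad K=\frac{4D^2}{\sigma}=\frac{\log h}{16}. \tag{3.6}$$

Pass through the balls of $B_t$ from oldest to youngest. By (3.6), removing the term $a_b(S)$ from $Y_b+3\eta m$ multiplies that quantity by at least $1-K/m$. After at most $m$ such steps, it equals $3\eta m$. Since $K\le m/2$,
$$\sum_{b\in B_t}a_b(S)+3\eta m\le3\eta m\,(1-K/m)^{-m}\le3\eta m\,e^{2K}=3mh^{-1/8}.$$

For every $S'$, maximality gives $\Phi_T(S')\le\Phi_t(S)\le\sum_{b\in B_t}a_b(S)$. So (2.1), (2.2) and (3.3) imply
$$X_T(S')\le(1+\sigma)h|S'|+3mh^{-1/8}.$$
Taking $S'=\{i:X_T(i)>(1+\sigma)h\}$ completes the proof. ∎

### Demonstration of Proposition 3.2

This is the usual step of a layered induction.

*Proof of Proposition 3.2.* In a bin holding $x>\ell$ balls, each of the youngest $x-\ell$ found at least $\ell$ balls there on arrival. So $E_t(\ell)$ is at most the number of $b\in B_t$ that joined a bin of load at least $\ell$.

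Given the past, ball $b$ does this with probability $P_{b-1}(\ell)^D$. The number of such balls for which also $P_{b-1}(\ell)\le p$ is therefore stochastically dominated by $\mathrm{Bin}(m,p^D)$. The probability that $P_{b-1}(\ell)>p$ for some $b\in B_t$ is at most $m\,q(\ell,p)$. ∎

## 4. The case where $m\gg N^3$

Theorem 1.2 holds for all $m$, but it is of interest when $m$ is much larger than $N^3$. In that range, we can afford a barrier whose curvature exceeds the fluctuations of a single bin. An extremal set then has no inversions at all.

*Proof of Theorem 1.2.* Since $p_b(\{i\})\le D/N$, the conditional variances in $M_t(\{i\})$ sum to at most $Dh$. Set $\nu=C(\sqrt{h\log T}+\log T)$. For large $C$, (2.5) shows that
$$|M_t(\{i\})|\le\nu\qquad\text{for all }i\text{ and all }t\le T, \tag{4.1}$$
except with probability $1/T$. Assume (4.1), and choose $\sigma$ so that $\sigma m=N^2(\nu+1)$.

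We claim that $\Phi_t(S)\le0$ for all $S$ and $t\le T$. This holds at time $0$, and deletions do not increase $\Phi$. Suppose that it first fails at the insertion of ball $b$, for the set $S$. Then $\Phi_{b-1}(S)>-1$ and $a_b(S)>0$. By (2.3), $S$ has an inversion $(i,j)$ in $X_{b-1}$.

Write $\Gamma=\Gamma_{b-1}$ and $\bar x=X_{b-1}-M_{b-1}$. The set function $\bar x$ is additive. Applying (2.1) to $S$, $S\setminus\{i\}$ and $S\cup\{j\}$ gives
$$\bar x(i)>\Gamma(s)-\Gamma(s-1/N)-1,\qquad \bar x(j)<\Gamma(s+1/N)-\Gamma(s)+1 .$$
By (2.2), $\bar x(i)-\bar x(j)>2\sigma m/N^2-2=2\nu$. Then (4.1) gives $X_{b-1}(i)>X_{b-1}(j)$, which contradicts the choice of $(i,j)$.

Applying the claim to singletons gives $X_t(i)\le(1+\sigma)h+\nu=h+N(\nu+1)+\nu$, and (1.3) follows. ∎

## 5. The case where $m\gg N^7$

In this section $D=2$ and $4\le N\le m^{1/7}$. Limits are taken as $m\to\infty$, uniformly in $N$.

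The schedule for Theorem 1.3 has two parts. The first pulls the loads apart while the system is half full, and the second converts this separation into overload. Call a load vector *$g$-spread* if, after sorting, at most $N/100$ of the $N-1$ gaps between consecutive loads are less than $g$. We use
$$g=\frac{c_1m}{N^2\sqrt{\log N}},\qquad c_1\in(0,1]. \tag{5.1}$$

**Proposition 5.1.** *For each $\varepsilon>0$, there is a $c_1$ such that the following holds for large $m$. Some schedule of capacity $m$ and length at most $m^3/2$ ends with at most $m/2$ balls, whose load vector is $g$-spread with probability at least $1-\varepsilon$.*

**Proposition 5.2.** *Fix $c_1\in(0,1]$ and $\delta\in(0,1/7)$, and let $N\le m^{1/7-\delta}$. Any schedule of capacity $m$ that ends with at most $m/2$ balls has a continuation, of capacity $m$ and length at most $m^2$, with the following property. From every $g$-spread state, the final overload is at least*
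$$\tfrac1{2000}\sqrt{\delta gN^3\log m}$$
*with probability $1-o(1)$, uniformly in the state.*

Since $gN^3=c_1mN/\sqrt{\log N}$, Theorem 1.3 follows by concatenating the two schedules.

A *run* is a sequence of consecutive insertions. In a state $x$, the next ball joins bin $i$ with probability
$$p_i=N^{-2}\big(2\,\#\{l:x(l)>x(i)\}+\#\{l:x(l)=x(i)\}\big).$$
In particular,
$$p_i\le2/N,\qquad p_i-p_j\ge2/N^2\quad\text{if }x(i)<x(j). \tag{5.2}$$

### Demonstration of Proposition 5.1

A long run levels the loads, so the balls of the run carry almost exactly the opposite of the initial imbalance. If we delete the old balls and repeat, the small errors add up like a random walk.

We first quantify the leveling, using the potential of Peres et al. [11]. Let $y_\tau$ be the load vector, minus its average, after $\tau$ steps of a run, and set
$$\Psi_\tau=\frac1N\sum_i\cosh(y_\tau(i)/36).$$

**Lemma 5.1.** *From any initial state, $E[\Psi_\tau]\le2+\Psi_0\,e^{-\tau/(432N)}$.*

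*Proof.* Condition on $y_\tau$ and set $\alpha=1/36$. Let $U$ be the value of $\alpha y_\tau$ at a uniformly chosen bin, so that $E[U]=0$. Let $Z=\sinh U$, and let $Z'$ be an independent copy of $Z$. Then
$$\sum_i(p_i-1/N)\sinh(\alpha y_\tau(i))=E[Z\wedge Z']-E[Z]=-\tfrac12E|Z-Z'|. \tag{5.3}$$

Choose $u_0$ to minimize $A=E|Z-\sinh u_0|$, so that $E|Z-Z'|\ge A$. We claim that $|\sinh u_0|\le2A$. By symmetry, assume $u_0>0$. Since $\sinh(u)/u$ increases with $|u|$,
$$\sinh u_0-\sinh u\ge(u_0-u)\frac{\sinh u_0}{2u_0}\qquad\text{for }u\le u_0,$$
as one checks separately on $[0,u_0]$, $[-u_0,0]$ and $(-\infty,-u_0]$. The claim follows from $E(u_0-U)^+\ge u_0$. Therefore $3A\ge E|Z|\ge\Psi_\tau-1$.

For $|z|\le1$, one has $\cosh(u+z)\le\cosh u+z\sinh u+z^2\cosh u$. The increment of $y_\tau(i)$ has second moment at most $3/N$. With (5.3), this gives
$$E[\Psi_{\tau+1}-\Psi_\tau\mid y_\tau]\le-\frac{\alpha(\Psi_\tau-1)}{6N}+\frac{3\alpha^2\Psi_\tau}{N}=-\frac{\Psi_\tau-2}{432N}.$$
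Iteration proves the lemma. ∎

**Lemma 5.2.** *Consider a run of length $\lfloor m/2\rfloor$ with $\|y_0\|_\infty\le h/50$, and let $\rho$ be the final value of $y$. For large $m$ and $i\ne j$,*
$$|E[\rho(i)]|\le m^{-5},\qquad E[\cosh(\rho(i)/72)]\le4,\qquad E[(\rho(i)-\rho(j))^2]\ge\tfrac1{10}. \tag{5.4}$$

*Proof.* Since $\Psi_0\le e^{h/1800}$, Lemma 5.1 gives $E[\Psi_\tau]\le3$ for $\tau\ge m/4$.

Set $d_\tau=y_\tau(i)-y_\tau(j)$, which is an integer. At step $\lceil m/4\rceil$, one has $|d_\tau|\le m/(8N^2)$ except with probability $CNe^{-m/(CN^2)}$. By (5.2), $|d_\tau|$ has drift at most $-2/N^2$ until it hits $0$. Apply (2.5) over the next $\lceil m/8\rceil$ steps. Since $m/N^4\ge m^{3/7}$, bins $i$ and $j$ have equal loads at some step up to $3m/8+2$, except with probability $\exp\{-m^{1/3}\}$.

On the event that they do, the strong Markov property shows that the law of each later state is unchanged by exchanging $i$ and $j$. Averaging over $j$ gives three consequences.

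First, $|E[\rho(i)]|\le m\exp\{-m^{1/3}\}$, because $\rho$ sums to $0$. Second, by the Cauchy–Schwarz inequality on the exceptional event and $\cosh^2(u/2)\le\cosh u$,
$$E[\cosh(\rho(i)/72)]\le3+\big(3N\exp\{-m^{1/3}\}\big)^{1/2}\le4.$$
Third, $E[p_i]\ge1/(2N)$ at each of the last $N$ steps of the run.

The conditional mean increment of $d_\tau^2$ is $2d_\tau(p_i-p_j)+p_i+p_j$, which is at least $-4d_\tau^2/N+p_i$. Over the last $N$ steps, therefore,
$$E[d_{\tau+1}^2]\ge(1-4/N)E[d_\tau^2]+1/(2N).$$
The final value is at least $(1-e^{-4})/8>1/10$. ∎

*Proof of Proposition 5.1.* In round $r\ge1$, insert a batch of $\lfloor m/2\rfloor$ balls and then delete the batch of round $r-1$, if there is one. Let $z_r$ be the centered load vector after round $r$, with $z_0=0$. The centered load vector just before the deletions is $\rho_r=z_{r-1}+z_r$. So $U_r=(-1)^rz_r$ has increments $(-1)^r\rho_r$.

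Let $\zeta$ be the first $r$ with $\|z_r\|_\infty>h/50$. For $r\le\zeta$, (5.4) holds for $\rho_r$, conditionally on the earlier rounds. In particular, for $|\lambda|\le1/144$ and an absolute constant $C_3$, the conditional mean of $e^{\lambda\rho_r(i)}$ is at most $\exp\{|\lambda|m^{-5}+C_3\lambda^2\}$.

Set $R=\lfloor c_2h^2/\log N\rfloor$, with $c_2\le1$. The maximal inequality for exponential supermartingales, with $\lambda=\pm h/(100C_3R)$, gives
$$P(\zeta\le R)\le6N\exp\{-h^2/(10^4C_3R)\}\le\varepsilon/2 \tag{5.5}$$
for small $c_2=c_2(\varepsilon)$ and large $m$.

We next bound the time that two coordinates spend close together. Fix $i\ne j$ and set $W_r=U_r(i)-U_r(j)$. Let $\psi(0)=\psi'(0)=0$ and $\psi''=\mathbf 1_{[-2g,2g]}$. Then $|\psi'|\le2g$ and
$$\psi(x+z)\ge\psi(x)+\psi'(x)z+\tfrac12(z^2\wedge g^2)\,\mathbf 1\{|x|\le g\}.$$
By (5.4), the increments of $W$ up to $\zeta$ have bounded conditional fourth moments. Since $g\to\infty$, the conditional mean of $(W_r-W_{r-1})^2\wedge g^2$ is at least $1/20$ for $r\le\zeta$. Also by (5.4), $E|W_{R\wedge\zeta}|\le C\sqrt R$. Summing over rounds gives
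$$\frac1{40}\sum_{r=0}^{R-1}P(|W_r|\le g,\ \zeta>r)\le E[\psi(W_{R\wedge\zeta})]+4gRm^{-5}\le Cg\sqrt R .$$

Now sum over pairs. There is a nonrandom $r<R$ for which the expected number of pairs within distance $g$, counted on $\{\zeta>r\}$, is at most
$$CN^2g/\sqrt R\le Cc_1N/\sqrt{c_2}.$$
We stop after this round. For small $c_1$, Markov's inequality and (5.5) show that the state is $g$-spread with probability at least $1-\varepsilon$. The length of the schedule is at most $Rm\le m^3/2$. ∎

### Demonstration of Proposition 5.2

We build on the observation of Bansal–Kuszm, in [2], that the bias of a batch can be turned against the greedy rule by deleting the batch. We repeatedly delete and replace a large batch whose balls all went to the lower of their choices. Each replacement brings new fluctuations. When these make two neighboring bins meet, the last few balls of the run compensate for the difference. We keep those balls for good, so the gaps between neighbors ratchet upward.

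Condition on the initial $g$-spread state $x$. Relabel the bins so that $x(1)\ge\cdots\ge x(N)$, and set $S_k=\{1,\ldots,k\}$. The schedule will not depend on these labels.

Call $k\in\{1,\ldots,N-1\}$ *good* if, in every interval of indices $l$ containing $k$, at least half of the gaps $x(l)-x(l+1)$ are at least $g$. The other indices are covered by intervals in which more than half of the gaps are less than $g$. A minimal subcover contains no index more than twice, so at most $N/25$ indices are not good. For good $k$,
$$x(i)-x(j)\ge g(j-i)/2\qquad\text{whenever }i\le k<j. \tag{5.6}$$

With $C_4$ a large absolute constant, set
$$w=\lfloor gN^2/8\rfloor,\quad \Delta=20N\log m,\quad \nu=C_4\sqrt{h\log m},\quad u=\lceil4\nu N^2\rceil,\quad R=N^2\lceil m^{2\delta}\rceil .$$
Since $N\le m^{1/7-\delta}$, one has $Ru\le Cm^{1-3\delta/2}\sqrt{\log m}$. For large $m$, therefore,
$$N\Delta\le\nu,\qquad g>12\nu,\qquad Ru\le wm^{-\delta},\qquad \sqrt w/N\ge m^{1/3}. \tag{5.7}$$

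The schedule consists of runs $0,1,\ldots,R$. In run $0$, insert balls until $m$ are present, and let $L_0$ be the first $w$ of them. For $r\ge1$, delete $L_{r-1}$ and insert the same number of new balls as run $r$. Let $L_r$ consist of all but the last $u$ of these. Let $H_r$ consist of the last $u$ balls of each of runs $1,\ldots,r$. Then $|L_r|+|H_r|=w$, each run ends with $m$ balls present, and there are at most $m^2$ operations.

We will work on two events, each of probability $1-o(1)$.

**(A)** *Within each run, if the load of $i$ is at some step at least that of $j$, then at all later steps it exceeds the load of $j$ minus $\Delta$.*

To see this, let $d$ be the load of $j$ minus that of $i$. While $d\ge1$, (5.2) gives $p_j\le(1-1/N)p_i$, and so $(1-1/N)^{-d}$ is a supermartingale. An excursion from $d=1$ therefore reaches $\Delta$ before $0$ with probability at most $2m^{-20}$. A union bound over runs, pairs and starting steps gives (A).

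For nonempty $J$ contained in $S_k$ or in $S_k^c$, say that a ball has *type* $(k,J)$ if both of its choices are in $S_k\cup J$ and at least one is in $J$. This has probability
$$|J|(2k-|J|)/N^2\ \text{ if }J\subseteq S_k,\qquad |J|(2k+|J|)/N^2\ \text{ if }J\subseteq S_k^c. \tag{5.8}$$

**(B)** *In each initial segment of each run, the number of balls of each type $(k,J)$ is within $|J|\nu$ of its mean.*

Each such count has variance at most $2h|J|$. By (2.5), the bound fails with probability at most $m^{-10|J|}$ when $C_4$ is large. There are at most $N^l$ sets of size $l$, so a union bound gives (B).

Call a ball *$k$-wrong* if it is placed in $S_k$ although one of its choices is outside $S_k$.

**Lemma 5.3.** *Assume* (A) *and* (B), *and let $k$ be good. For each $r\le R$, no ball of $L_r$ is $k$-wrong. Moreover, at the end of run $r$, every load in $S_k$ exceeds every load outside $S_k$ minus $\Delta$.*

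*Proof.* For nonempty $I\subseteq S_k$ and $J\subseteq S_k^c$, let $d_r(I,J)$ be the average load in $I$ minus that in $J$, at the start of run $r$. We first show that both conclusions hold for run $r$ if
$$d_r(I,J)>|L_r|\frac{|I|+|J|}{N^2}+3\nu\qquad\text{for all such }I,J. \tag{5.9}$$

By (5.9) for singletons, $S_k$ starts strictly above its complement. The second conclusion then follows from (A).

Suppose that this strict separation first fails after $\tau\le|L_r|$ steps. None of the first $\tau$ balls is $k$-wrong. List the bins of $S_k^c$ in decreasing order of their load at step $\tau$, and let $J$ be the part of the list before the first gap of size at least $\Delta$. If there is no such gap, take the whole list. Define $I\subseteq S_k$ in the same way, listing from the bottom. At step $\tau$, the average load in $I$ exceeds that in $J$ by at most $N\Delta\le\nu$.

By (A), $J$ has been strictly above the rest of $S_k^c$, and $I$ strictly below the rest of $S_k$, since the start of the run. Among the first $\tau$ balls, those placed in $I$ and $J$ are therefore exactly those of types $(k,I)$ and $(k,J)$. By (B) and (5.8),
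$$d_r(I,J)\le\tau(|I|+|J|)/N^2+3\nu,$$
which contradicts (5.9). So no ball of $L_r$ is $k$-wrong.

It remains to verify (5.9), which we do by induction. By (5.6), $d_0(I,J)\ge g(|I|+|J|)/4$. This gives (5.9) for $r=0$, since $w\le gN^2/8$ and $g>12\nu$.

Suppose that both conclusions hold for run $r-1$. Then every ball of $L_{r-1}$ in $I$ has type $(k,I)$, and every ball of $L_{r-1}$ of type $(k,J)$ is in $J$. After these balls are deleted, (B) gives
$$d_r(I,J)>|L_{r-1}|\frac{|I|+|J|}{N^2}-2\nu-\Delta .$$
Since $|L_{r-1}|=|L_r|+u$ and $2u/N^2\ge8\nu$, (5.9) follows. ∎

*Proof of Proposition 5.2.* For each ball $b$, let $\xi_b$ be the larger of the labels of its two choices. These variables are i.i.d., with $P(\xi_b\le k)=k^2/N^2$. For a set $L$ of balls, put
$$Z_L(k)=\#\{b\in L:\xi_b\le k\}-|L|k^2/N^2 .$$
Let $\mathcal K$ consist of $0$, $N$ and the good indices. For $k\in\mathcal K$, let $Y_r(k)$ be the load of $S_k$ at the end of run $r$, minus $hk$.

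A ball is placed in $S_k$ exactly when $\xi_b\le k$ or it is $k$-wrong. On (A) and (B), Lemma 5.3 therefore gives
$$Y_r=V_r+Z_{L_r}+Z_{H_r}\quad\text{on }\mathcal K, \tag{5.10}$$
where
$$V_r(k)=Y_0(k)-Z_{L_0}(k)+\#\{b\in H_r:b\text{ is }k\text{-wrong}\}.$$
The function $V_r$ vanishes at $0$ and $N$, and is nondecreasing in $r$.

For good $k$, let $k^-<k<k^+$ be its neighbors in $\mathcal K$, and denote the drop in the slope of a function $f$ at $k$ by
$$\nabla f(k)=\frac{f(k)-f(k^-)}{k-k^-}-\frac{f(k^+)-f(k)}{k^+-k}.$$
The second conclusion of Lemma 5.3 implies
$$\nabla Y_r(k)\ge-\Delta,\qquad Y_0(k)\ge-N\Delta . \tag{5.11}$$

We next examine the fluctuations. The quantity $-\nabla Z_L(k)$ is a centered sum of $|L|$ independent copies of
$$\frac{\mathbf 1\{k<\xi\le k^+\}}{k^+-k}-\frac{\mathbf 1\{k^-<\xi\le k\}}{k-k^-}.$$
Let $v_k$ be the variance of this variable. Its two nonzero values have opposite signs, so one of them is at least as far from the mean as from $0$. Hence
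$$v_k\ge\frac1{N^2}\min\Big\{\frac{k^++k}{k^+-k},\ \frac{k+k^-}{k-k^-}\Big\}\ge\frac1{N^2}. \tag{5.12}$$
By (5.7), $\sqrt{wv_k}\ge m^{1/3}$ and $|L_r|\ge w/2$. Set $\lambda=\sqrt{\delta\log m}$. The standard normal tail at $\lambda$ is $m^{-\delta/2+o(1)}$, so the Berry–Esseen theorem gives
$$P\big(-\nabla Z_{L_r}(k)\ge\lambda\sqrt{wv_k/2}\big)\ge m^{-\delta}. \tag{5.13}$$

These events are independent for different $r$. Divide runs $1,\ldots,R$ into $N^2$ *epochs* of $\lceil m^{2\delta}\rceil$ runs each. With probability $1-o(1)$, for every good $k$, the event in (5.13) occurs in every epoch.

Also, $|H_r|\le wm^{-\delta}$. By (2.5), with probability $1-o(1)$,
$$\Delta+|\nabla Z_{H_r}(k)|\le\sqrt{wv_k}\qquad\text{for all }r\text{ and all good }k.$$
Combining these facts with (5.10) and (5.11), we see that for each good $k$, each epoch contains a run $r$ with
$$\nabla V_r(k)\ge\gamma_k,\qquad\text{where }\gamma_k=\tfrac12\lambda\sqrt{wv_k}. \tag{5.14}$$

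We now compare $V_r$ with the function
$$\varphi(l)=\sum_{k\text{ good}}\gamma_k\,\frac{(k\wedge l)(N-k\vee l)}{N},$$
which vanishes at $0$ and $N$ and satisfies $\nabla\varphi(k)=\gamma_k$. Let $Q$ be the transition operator of the mean-zero walk on $\mathcal K$ that jumps from $k$ to $k^-$ or $k^+$, and is absorbed at $0$ and $N$. Then (5.14) says that $(\varphi-V_r)(k)\le Q(\varphi-V_r)(k)$.

Let $f_e$ be $\varphi-V_r$ at the end of epoch $e$, with $f_0=\varphi-V_0$. Since $V_r$ is nondecreasing in $r$,
$$f_e\le Qf_{e-1}\quad\text{on }\mathcal K.$$
Each step of the walk before absorption has variance at least $1$, so the mean absorption time is at most $N^2/4$. The walk therefore survives $N^2$ steps with probability at most $1/4$, and $f_{N^2}\le\frac14\max f_0$. At an index $k^*\in\mathcal K$ that maximizes $\varphi$, (5.10) and (5.11) now give
$$Y_R(k^*)\ge\tfrac34\varphi(k^*)-N\Delta-\|Z_{L_0}\|_\infty-\|Z_{L_R}\|_\infty-\|Z_{H_R}\|_\infty. \tag{5.15}$$

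It remains to estimate $\varphi$. The interval $[N/4,3N/4]$ contains at least $3N/8$ integers. All but at most $3N/25$ of them are good with $k^\pm=k\pm1$, which leaves at least $N/4$. For each of these, (5.12) gives $v_k\ge1/(4N)$. For $k$ and $l$ in this interval, the coefficient of $\gamma_k$ in $\varphi(l)$ is at least $N/16$. Hence
$$\varphi(k^*)\ge\lambda N^{3/2}\sqrt w/256 .$$

Each of the three norms in (5.15) has mean at most $N\sqrt w$, and $N\Delta\le N\sqrt w$. Since $\lambda\to\infty$, it follows that $Y_R(k^*)\ge\varphi(k^*)/2$ with probability $1-o(1)$. The final overload is then at least
$$\frac{Y_R(k^*)}{N}\ge\frac{\lambda\sqrt{Nw}}{512}\ge\frac{\sqrt{\delta gN^3\log m}}{2000}.$$
This proves Proposition 5.2, and with it Theorem 1.3. ∎

## References

[1] Azar, Y., Broder, A. Z., Karlin, A. R. and Upfal, E. (1999). Balanced allocations. *SIAM J. Comput.* **29** 180–200.

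[2] Bansal, N. and Kuszmaul, W. (2022). Balanced allocations: The heavily loaded case with deletions. In *Proc. IEEE FOCS*. arXiv:2205.06558.

[3] Bender, M. A., Bhattacharjee, A., Conway, A., Farach-Colton, M. et al. (2021). Paging and the address-translation problem. In *Proc. ACM SPAA*.

[4] Bender, M. A., Conway, A., Farach-Colton, M., Kuszmaul, W. and Tagliavini, G. (2023). Tiny pointers. In *Proc. ACM–SIAM SODA*.

[5] Bender, M. A., Kuszmaul, W., Shi, E. and Silver, R. (2026). History-independent load balancing. arXiv:2602.11953.

[6] Berenbrink, P., Czumaj, A., Steger, A. and Vöcking, B. (2006). Balanced allocations: The heavily loaded case. *SIAM J. Comput.* **35** 1350–1385.

[7] Berenbrink, P., Friedetzky, T., Kling, P. and Nagel, L. (2025). Balls and bins and the infinite process with random deletions. arXiv:2510.14798.

[8] Bramson, M., Lu, Y. and Prabhakar, B. (2013). Decay of tails at equilibrium for FIFO join the shortest queue networks. *Ann. Appl. Probab.* **23** 1841–1878.

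[9] Cole, R., Frieze, A., Maggs, B. M., Mitzenmacher, M., Richa, A. W., Sitaraman, R. and Upfal, E. (1998). On balls and bins with deletions. In *Proc. RANDOM* 145–158.

[10] Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[11] Peres, Y., Talwar, K. and Wieder, U. (2015). Graphical balanced allocations and the $(1+\beta)$-choice process. *Random Structures Algorithms* **47** 760–775.

[12] Vöcking, B. (2003). How asymmetry helps load balancing. *J. ACM* **50** 568–589.
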